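\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\db}{\ensuremath{\overline\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weak equals strong on the Hartogs triangle]
{A Hardy inequality and the $\db$ operator\\ on the Hartogs triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Burchard, Flynn, Lu
and Shaw that the weak and strong maximal extensions of $\db$ coincide on the
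Hartogs triangle $\T$, in every bidegree. The only estimate needed is a
logarithmic Hardy inequality in one variable, applied on the complex lines
through the origin. A brief independent argument recovers their theorem that
$\T$ is a uniform domain.
\end{abstract}

\maketitle

\noindent{\sc Mathematics Subject Classification} (2020): 32W05, 35A23.

\section{\bf Introduction}

The Hartogs triangle
\[
\T=\{(z,w)\in\CC^2 : |z|<|w|<1\}
\]
is a standard test case for analysis on pseudoconvex domains with singular
boundary. The map $(\zeta,w)\mapsto(\zeta w,w)$ identifies it with the product
of a disc and a punctured disc. This map degenerates as $w\to0$, and the
boundary of $\T$ fails to be a graph at the origin. We refer to
\cite{CS13,LS13} for the $\db$-problem on $\T$, and to \cite{Shaw25} for
recent work on its projective analogue.

The Cauchy--Riemann operator has two natural maximal realizations in $L^2$.
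The weak one, $\db$, acts in the sense of distributions. The strong one,
$\db_s$, is obtained by completing the forms that are smooth up to the
boundary. On bounded Lipschitz domains they coincide, by the method of
Friedrichs (see \cite{Friedrichs44,Hormander65}).

Burchard, Flynn, Lu and Shaw proved that they also coincide on $\T$
\cite[Theorem 3.13]{BFLS}. Theirs is the only proof we know of. They show that
$\T$ is a uniform domain, and obtain smooth approximation and the Sobolev
embedding from the extension theorem of Jones \cite{Jones81}. They then
compare the kernels and the ranges of the two operators. This uses Laurent
expansions in the Bergman space, $L^2$ Serre duality, H\"ormander's existence
theorem, and a theorem of Laurent-Thi\'ebaut and Shaw \cite{LS13} by which the
first $\db_s$-cohomology group vanishes as soon as it is Hausdorff.

We prove the same theorem (Theorem~\ref{th:main}) with none of these tools.
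A form that vanishes near the origin can be smoothed by a dilation followed by
a convolution. It therefore remains to control the error made by cutting off
at the origin. For functions, this error is controlled by a Hardy inequality
that requires no boundary condition (Proposition~\ref{pr:Hardy}). For a
$(0,1)$-form $f$ that is orthogonal to the smooth forms in the graph norm, the
same inequality applies to the conjugate of the single coefficient of $\db f$.

The ingredients have a history. The planar inequality goes back to Leray
\cite{Leray33}. Passing to product coordinates, multiplying by a power of $w$
and removing the puncture is a device used by Chakrabarti and Shaw
\cite[Section 5]{CS13} to find cores for $\db$ on the product domain. Cut-off
arguments of the kind used here go back to Gaffney \cite{Gaffney54}, and
logarithmic cut-offs are familiar from the $L^2$ theory of singular varieties
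(see \cite{PS91}). Cut-offs at the origin also occur in
\cite[Propositions 3.6 and 3.7]{BFLS}, where they are applied to holomorphic
monomials and to functions in $W^1(\T)$. Our contribution is the observation
that one cut-off works for \emph{every} function in the domain of $\db$, and
that this alone settles all degrees.

Section~2 contains the Hardy inequality, and Section~3 deduces from it that
$\db=\db_s$. These two sections are the entire proof. Section~4, which is
independent of them, gives a short proof of the geometric theorem of
\cite{BFLS} that $\T$ is uniform (Theorem~\ref{th:uniform}). In Section~5 we
note that the argument also covers some cusped triangles that are not Sobolev
extension domains, and we raise a question in higher dimensions.

\section{\bf A Hardy inequality on $\T$}

Let $D\subset\CC$ be the unit disc and $D^*=D\setminus\{0\}$. Subscripts
$\bar z$, $\bar w$ denote derivatives in the sense of distributions, and
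$\|\cdot\|$ is the $L^2$ norm over the domain of the function in question.

\subsection{The weight and the cut-off}

For $w\in D^*$, set
\[
\mu(w):=\frac1{|w|\log(e/|w|)}\,.
\]
With $r=|w|$, we have
\begin{equation}\label{eq:mu}
\frac{d}{dr}(r\mu)=r\mu^2,\qquad \lim_{r\to0}r\mu=0 .
\end{equation}
In particular, $\mu\in L^2(D)$.

Fix a smooth function $\chi:\RR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and
$0$ on $[2,\infty)$. For $\delta>0$, let
\[
\chi_\delta(w):=\chi\bigl(\delta\log(e/|w|)\bigr),\qquad \chi_\delta(0):=0 .
\]
This function is smooth and vanishes near $0$. Near any given $w\ne0$, it is
identically $1$ once $\delta$ is small. Since $\delta\log(e/|w|)\le2$ wherever
its derivative is non-zero, we have
$|\partial_{\bar w}\chi_\delta|\le(\sup|\chi'|)\,\mu$ on $D^*$.
By dominated convergence, for a function $h$ on $D$ or on $\T$,
\begin{equation}\label{eq:cutoff}
\mu h\in L^1\quad\Longrightarrow\quad
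\lim_{\delta\to0}\int|h|\,|\partial_{\bar w}\chi_\delta|=0 .
\end{equation}

\subsection{From the disc to the triangle}

\begin{lemma}\label{le:disc}
Let $F,G\in L^2(D)$. Suppose that $F$ vanishes outside a compact subset of $D$
and that $F_{\bar w}=G$ on $D^*$. Then $\|\mu F\|\le4\|G\|$.
\end{lemma}

\begin{proof}
The identity
$(\chi_\delta F)_{\bar w}=\chi_\delta G+F\,\partial_{\bar w}\chi_\delta$
holds on all of $D$. Since $\mu$ and $F$ lie in $L^2(D)$,
Eq.~\eqref{eq:cutoff} allows us to let $\delta\to0$. Thus $F_{\bar w}=G$ on
$D$. By mollification and Fatou's lemma, we may now assume that
$F\in C_0^\infty(D)$. Integrating by parts in $r$ and using
Eq.~\eqref{eq:mu}, we get
\[
\|\mu F\|^2
=-\int_0^{2\pi}\!\!\int_0^1\partial_r\bigl(|F|^2\bigr)\,\mu\,r\,dr\,d\theta
\le2\,\|\mu F\|\,\|\nabla F\| .
\]
Finally, $\|F_w\|=\|F_{\bar w}\|$ by integration by parts, so
$\|\nabla F\|=2\|G\|$.
\end{proof}

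\begin{proposition}[Hardy inequality]\label{pr:Hardy}
If $v$, $v_{\bar z}$ and $v_{\bar w}$ lie in $L^2(\T)$, then so does
$\mu(w)\,v$.
\end{proposition}

\begin{proof}
The weight is bounded away from $w=0$. We may therefore multiply $v$ by a
function of $w$ in $C_0^\infty(D)$ that equals $1$ near $0$, and assume that
$v$ vanishes for $|w|$ close to $1$.

The biholomorphism $\Phi(\zeta,w):=(\zeta w,w)$ from $D\times D^*$ onto $\T$
has real Jacobian $|w|^2$. Put
\[
F:=w\cdot(v\circ\Phi),\qquad
G:=w\cdot\bigl(\bar\zeta\,(v_{\bar z}\circ\Phi)+v_{\bar w}\circ\Phi\bigr).
\]
Then $F_{\bar w}=G$ on $D\times D^*$ by the chain rule, and
\[
\|F\|=\|v\|,\qquad \|\mu F\|=\|\mu v\|,\qquad
\|G\|\le\|v_{\bar z}\|+\|v_{\bar w}\| .
\]
By Fubini's theorem, $F(\zeta,\cdot)$ and $G(\zeta,\cdot)$ satisfy the
hypotheses of Lemma~\ref{le:disc} for almost every $\zeta$. (Test the equation
against products $\alpha(\zeta)\psi(w)$, with $\psi$ in a countable
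$C^1$-dense subset of $C_0^\infty(D^*)$.) Squaring the conclusion of the lemma
and integrating over $\zeta$ gives $\|\mu v\|\le4\|G\|<\infty$.
\end{proof}

The weight cannot be replaced by $1/|w|$, as the function $v=1/w$ shows.

\section{\bf Equality of the weak and strong extensions}

\subsection{The two extensions}

The pointwise norm of a form is the Euclidean norm of its vector of
coefficients, and $(\cdot,\cdot)$ is the corresponding inner product in
$L^2(\T)$.

\begin{definition}
The \emph{weak maximal extension} $\db$ has as its domain the forms
$f\in L^2_{p,q}(\T)$ for which the distribution $\db f$ is square integrable
on $\T$. This is a Hilbert space under the graph inner product
$(f,g)+(\db f,\db g)$. The \emph{strong maximal extension} $\db_s$ is the
restriction of $\db$ to the closure, in this Hilbert space, of the forms that
are smooth in a neighborhood of $\overline\T$.
\end{definition}

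The next lemma is the usual Friedrichs argument, with a linear map in place of
local translations.

\begin{lemma}\label{le:away}
If $f\in\Dom(\db)$ vanishes on $\T\cap\{|w|<\eps\}$ for some $\eps>0$, then
$f\in\Dom(\db_s)$.
\end{lemma}

\begin{proof}
For $0<t<1$, let $A_t(z,w):=(t^2z,tw)$. The forms $f_t:=A_t^*f$ and
$\db f_t=A_t^*\db f$ are square integrable on
\[
A_t^{-1}(\T)=\{t|z|<|w|<1/t\}\ \supset\ \overline\T\setminus\{0\},
\]
and they vanish where $|w|<\eps$. Extended by zero to $\{|w|<\eps\}$, the form
$f_t$ is thus defined on a neighborhood of $\overline\T$, with $f_t$ and
$\db f_t$ in $L^2$ there. Mollification shows that $f_t\in\Dom(\db_s)$.

As $t\to1$, we have $A_t^*g\to g$ in $L^2(\CC^2)$ for every square integrable
form $g$. Applied to the extensions by zero of $f$ and of $\db f$, this gives
$f_t\to f$ in the graph norm on $\T$.
\end{proof}

\subsection{The main theorem}

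\begin{theorem}\label{th:main}
On the Hartogs triangle, $\db_s=\db$ in every bidegree.
\end{theorem}

\begin{proof}
The operator acts separately on the coefficients of the holomorphic
differentials, so we may take $p=0$. For $q=2$, both operators are zero on all
of $L^2_{0,2}(\T)$. Let $q\in\{0,1\}$, and let $f\in\Dom(\db)$ be a
$(0,q)$-form with
\begin{equation}\label{eq:orth}
(\varphi,f)+(\db\varphi,\db f)=0\qquad\text{for all }\varphi\in\Dom(\db_s).
\end{equation}
We must show that $f=0$. By Lemma~\ref{le:away}, we may take
$\varphi=\chi_\delta(w)f$. This gives
\begin{equation}\label{eq:energy}
\int_\T\chi_\delta\bigl(|f|^2+|\db f|^2\bigr)
=-(\db\chi_\delta\wedge f,\db f)
\le\int_\T|f|\,|\db f|\,|\partial_{\bar w}\chi_\delta| .
\end{equation}
As $\delta\to0$, the left side tends to $\|f\|^2+\|\db f\|^2$. By
Eq.~\eqref{eq:cutoff} and the Cauchy--Schwarz inequality, the right side tends
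to $0$ provided that one of $\mu|f|$ and $\mu|\db f|$ lies in $L^2(\T)$. We
check this in the two cases.

\smallskip\noindent{\em $q=0$.}
Proposition~\ref{pr:Hardy} gives $\mu f\in L^2(\T)$.

\smallskip\noindent{\em $q=1$.}
Write $f=f_1\,d\bar z+f_2\,d\bar w$ and $\db f=\bar v\,d\bar z\wedge d\bar w$.
Taking $\varphi=\psi\,d\bar z$ and $\varphi=\psi\,d\bar w$ in
Eq.~\eqref{eq:orth}, with $\psi\in C_0^\infty(\T)$, we find
\[
v_{\bar w}=-\overline{f_1}\,,\qquad v_{\bar z}=\overline{f_2}\,.
\]
Hence Proposition~\ref{pr:Hardy} applies to $v$, and
$\mu|\db f|=\mu|v|\in L^2(\T)$.
\end{proof}

The closed range property of $\db_s$ and the vanishing of its cohomology are
steps of the proof in \cite{BFLS}. Here they are consequences.

\begin{corollary}
If $q\ge1$ and $f\in L^2_{p,q}(\T)$ is $\db$-closed, then $f=\db_su$ for some
$u\in\Dom(\db_s)$. In particular, $\db_s$ has closed range.
\end{corollary}

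\begin{proof}
By H\"ormander's theorem \cite{Hormander65}, the first statement holds for the
weak extension on every bounded pseudoconvex domain. Apply
Theorem~\ref{th:main}.
\end{proof}

\section{\bf Uniformity of $\T$}

Nothing in this section is needed for Theorem~\ref{th:main}.

\begin{definition}
A domain $\Omega\subset\RR^n$ is \emph{uniform} if, for some $\eps>0$, any two
distinct points $p_0,p_1\in\Omega$ are joined in $\Omega$ by a curve $\gamma$
of length at most $|p_1-p_0|/\eps$ such that
\[
\dist(p,b\Omega)\ge\eps\,\frac{|p-p_0|\,|p-p_1|}{|p_1-p_0|}
\qquad\text{for all }p\in\gamma .
\]
\end{definition}

As in \cite[Theorem 2.4]{BFLS}, we move away from the boundary by an amount
comparable to $|p_1-p_0|$ and interpolate the argument of $w$. The estimates
become short because $\T$ is convex in the variables $(z,|w|)$.

\begin{theorem}\label{th:uniform}
The Hartogs triangle is a uniform domain.
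\end{theorem}

\begin{proof}
The function $\rho(z,s):=\min\{s-|z|,\,1-s\}$ is concave on $\CC\times\RR$.
Let $K:=\{\rho>0\}$ and $c:=(0,\frac12)$. Then $\rho(c)=\frac12$, and
$|x-c|\le2$ for $x\in K$. The function $\rho(z,|w|)$ is $2$-Lipschitz and is
positive exactly on $\T$. Hence $\dist((z,w),b\T)\ge\frac12\rho(z,|w|)$ on
$\T$.

Write $p_j=(z_j,s_je^{i\beta_j})$ with $x_j:=(z_j,s_j)\in K$ and
$|\beta_1-\beta_0|\le\pi$. Let $d:=|p_1-p_0|<3$. For $0\le t\le1$, set
$h(t):=\frac d2\min\{t,1-t\}<1$ and
\begin{align*}
(z(t),s(t))&:=(1-h(t))\bigl((1-t)x_0+tx_1\bigr)+h(t)\,c\ \in K,\\
\gamma(t)&:=\bigl(z(t),\,s(t)\,e^{i(1-t)\beta_0+it\beta_1}\bigr)\ \in\T .
\end{align*}

\smallskip\noindent{\em Speed.}
Since $|x_1-x_0|\le d$, the path $(z(t),s(t))$ has speed at most $2d$. In
particular, $s(t)\le\min\{s_0,s_1\}+2d$. Moreover,
\[
\min\{s_0,s_1\}\,|\beta_1-\beta_0|
\le\pi\sqrt{s_0s_1}\,\sin\tfrac{|\beta_1-\beta_0|}2\le\tfrac\pi2\,d .
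\]
Therefore $|\gamma'|\le2d+\frac\pi2d+2\pi d<10d$ for $t\ne\frac12$, and
$\gamma$ has length at most $10d$.

\smallskip\noindent{\em Depth.}
By concavity, $\rho(z(t),s(t))\ge\frac12h(t)$. Together with the bound on the
speed, this gives
\[
\frac{|\gamma(t)-p_0|\,|\gamma(t)-p_1|}{d}\le100\,d\,t(1-t)\le200\,h(t)
\le800\dist(\gamma(t),b\T).\qedhere
\]
\end{proof}

By \cite[Theorem 1]{Jones81}, a uniform domain $\Omega\subset\RR^n$ admits a
bounded linear extension operator $W^{k,p}(\Omega)\to W^{k,p}(\RR^n)$ for each
$k\ge1$ and $1\le p\le\infty$. The extension theorem
\cite[Theorem 2.12]{BFLS} for $\T$ follows.

\section{\bf A remark and a question}

For an integer $k\ge1$, consider the domain
\[
\T_k:=\{(z,w)\in\CC^2 : |z|<|w|^k,\ |w|<1\},
\]
one of the generalized Hartogs triangles of \cite{Edholm16}. The proof of
Theorem~\ref{th:main} shows that $\db_s=\db$ on $\T_k$. In
Proposition~\ref{pr:Hardy}, take $\Phi(\zeta,w)=(\zeta w^k,w)$ and
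$F=w^k\cdot(v\circ\Phi)$, so that
$\|G\|\le k\|v_{\bar z}\|+\|v_{\bar w}\|$. In Lemma~\ref{le:away}, take
$A_t(z,w)=(t^{k+1}z,tw)$. Nothing else changes. For $k\ge2$, the function
$|w|^{-(k+1)/2}$ lies in $W^{1,2}(\T_k)$ but not in $L^4(\T_k)$, so $\T_k$ is
not a Sobolev extension domain. Thus the extension property is not necessary
for the equality of the two operators.

On the other hand, the argument does use the dimension. In $\CC^2$, one of the
two forms $f$ and $\db f$ in Eq.~\eqref{eq:energy} has a single coefficient.
This fails in the intermediate degrees in higher dimensions, and our proof
does not decide the following.

\begin{problem}
For $n\ge3$, is $\db_s=\db$ in every bidegree on the domain
$\{z\in\CC^n:|z_1|<\dots<|z_n|<1\}$?
\end{problem}

\end{document}
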